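\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\HNN}{\operatorname{HNN}}
\newcommand{\rd}{\operatorname{d}}
\newcommand{\m}{\operatorname{m}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\D}{\operatorname{D}}
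\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf HNN extensions and uniqueness of Cartan\vspace{0.5ex}\\ subalgebras: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the theorem of Fima and Vaes on the uniqueness of the group measure space Cartan subalgebra in crossed products by HNN extensions. Apart from Popa's conjugacy criterion for Cartan subalgebras, it uses only the Bass-Serre tree and textbook operator algebra. The rigidity and amenability hypotheses of the original theorem are not needed, and the argument applies to all Cartan subalgebras.
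\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A free ergodic probability measure preserving (p.m.p.) action $\Gamma \actson (X,\mu)$ gives rise to the II$_1$ factor $\rL^\infty(X) \rtimes \Gamma$. To recover the action from the factor, one first has to recognize the Cartan subalgebra $\rL^\infty(X)$. Once that is done, the factor determines the orbits, and every orbit equivalence superrigidity theorem for the action becomes a W$^*$-superrigidity theorem.

Popa and Vaes \cite{PV09} achieved this for all free ergodic p.m.p.\ actions of a family of amalgamated free products. Fima and Vaes \cite{FV10} then treated the HNN extensions
$$\Gamma = \HNN(H,\Sigma,\theta) = \langle H , t \mid t \sigma t^{-1} = \theta(\sigma) \;\text{ for all } \sigma \in \Sigma \rangle \; .$$
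They assume that $H$ contains a non-amenable subgroup with the relative property (T) or two commuting non-amenable subgroups, that $\Sigma$ is amenable, and that finitely many conjugates of $\Sigma$ have a finite intersection. Their main theorem says that $\rL^\infty(X)$ is then the only group measure space Cartan subalgebra, up to unitary conjugacy. These hypotheses force $\Sigma \neq H \neq \theta(\Sigma)$, because $H$ is non-amenable and $\Sigma$ is amenable. So \cite[Theorem 1.1]{FV10} is contained in the following statement, of which we give a short proof.

\begin{theorem}[See Theorem \ref{thm.amplif}]\label{thm.HNN}
Let $H$ be a countable group, $\Sigma < H$ a subgroup and $\theta : \Sigma \to H$ an injective homomorphism, with $\Sigma \neq H \neq \theta(\Sigma)$. Put $\Gamma = \HNN(H,\Sigma,\theta)$ and suppose that $\bigcap_{i=1}^n g_i \Sigma g_i^{-1}$ is finite for some $g_1,\ldots,g_n \in \Gamma$.

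If $\Gamma \actson (X,\mu)$ is a free ergodic p.m.p.\ action, then every Cartan subalgebra of $\rL^\infty(X) \rtimes \Gamma$ is unitarily conjugate to $\rL^\infty(X)$.
\end{theorem}

In this generality the statement is due to Dabrowski and Ioana \cite{DI12}, and it was reproved by Vaes \cite{Va13}. Our contribution is the proof. The earlier proofs of the Fima-Vaes theorem follow one of two routes.
\begin{itemize}
\item In \cite{FV10}, and in the unified treatment \cite{Va10} based on \cite{CP10}, rigidity is transferred from $\Gamma$ to the group of the second decomposition. It is then passed on to the second Cartan subalgebra and finally, by means of a malleable deformation, to its normalizer.
\item The proof in \cite{Va13}, which simplifies the method of Ioana \cite{Io12}, reduces to amalgamated free products and embeds these into crossed products by $\mathbb{F}_2$. It applies the dichotomy theorem of \cite{PV11} there, and returns to the original algebra using a relative amenability argument and the main technical theorem of \cite{IPP05}.
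\end{itemize}
Both routes locate the Cartan subalgebra in $\rL^\infty(X) \rtimes \Sigma$. A further argument, given in \cite{HPV10}, is needed to remove $\Sigma$.

We use none of these results. There is no transfer of rigidity, no malleable deformation, no spectral gap and no free product of von Neumann algebras. We work directly with the action on a tree. A \emph{half-tree} is the vertex set of one of the two components that remain when an edge is deleted. The notation $\prec$ is recalled in Section \ref{sec.intertwine}.

\begin{theorem}\label{thm.trees}
Let a countable group $\Gamma$ act without inversion on a countable tree $\cT$. Assume the following.
\begin{enumerate}
\item Every half-tree has infinitely many pairwise disjoint translates.
\item There are edges $e_1,\ldots,e_n$ such that $\bigcap_{i=1}^n \Stab e_i$ is finite.
\end{enumerate}
Let $\Gamma \actson (X,\mu)$ be any p.m.p.\ action and put $M = \rL^\infty(X) \rtimes \Gamma$. If $B \subset M$ is an abelian von Neumann subalgebra whose normalizer generates $M$, then $B \prec_M \rL^\infty(X)$.
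\end{theorem}

The proof goes as follows. The length deformation $\m_\rho$ of $M$ defines states $x \ot b \mapsto \tau(\m_\rho(x) b)$ on a C$^*$-tensor product $D$. We take their square roots in the standard form of $D^{**}$ and let $\rho \to 1$, which gives a single unit vector $\xi$. The regularity of $B$ implies that certain projections, attached to half-trees, carry the same mass of $\xi$ as all their translates. By condition 1 this mass is zero. We use this observation twice. The first time it shows that $\xi$ has a Fourier decomposition over $\Gamma$. The second time it shows that most of the mass sits on a finite subset of $\Gamma$, and this gives $B \prec_M \rL^\infty(X)$.

Several ideas come from earlier work. Taking square roots of almost invariant functionals of this form is the weak compactness method of Ozawa and Popa \cite{OP07}, as developed in \cite{Oz10,PV11}; see \cite[Section 3]{Zh26} for a recent instance. Confronting the resulting vectors with a boundary of $\Gamma$ is the strategy of \cite{PV12,BIP18}, which are the closest to ours in method. Biduals are used for related purposes in \cite{BIP18,DKEP22}, and boundaries of trees in \cite{DKE21}. Lemma \ref{lem.supports}, and the way we use it, are modelled on \cite[Propositions 6 and 8]{HPV10}. To treat arbitrary Cartan subalgebras, the articles \cite{PV11,PV12,BIP18} need finitely supported multipliers on $\Gamma$, that is, weak amenability. This fails for instance when $H = \SL_3(\Z)$. The new point here is that one can use $\m_\rho$ itself, if the square roots are taken in the bidual. Lemma \ref{lem.induced} and Claim 1 in Section \ref{sec.proof} then take the place of weak amenability.

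%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Probability spaces are standard and inner products are linear in the first variable. We write $1$ both for the neutral element of a group and for the trivial subgroup.

\subsection{Intertwining by bimodules}\label{sec.intertwine}

Let $A,B$ be von Neumann subalgebras of a tracial von Neumann algebra $(M,\tau)$ with separable predual. Following \cite[Theorem 2.1 and Corollary 2.3]{Po03}, we write $B \prec_M A$ if there is no sequence $b_k \in \cU(B)$ with $\|E_A(x b_k y)\|_2 \to 0$ for all $x,y \in M$. By \cite[Theorem A.1]{Po01}, two Cartan subalgebras $A,B$ of a II$_1$ factor $M$ with $B \prec_M A$ are unitarily conjugate.

\subsection{The standard form}\label{sec.standard}

By \cite{Ha75}, every von Neumann algebra $\cM$, separable or not, acts on a Hilbert space $\cK$ that carries an anti-unitary involution $J$ and a cone $\cK^+$ with the following properties.
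\begin{itemize}
\item We have $J \cM J = \cM'$. The cone $\cK^+$ is pointwise fixed by $J$ and is mapped into itself by $x J x J$ for every $x \in \cM$.
\item Every $\psi \in \cM_*^+$ is the vector functional of a unique $\xi_\psi \in \cK^+$, and the Powers-St{\o}rmer inequality $\|\xi_\psi - \xi_{\psi'}\|^2 \leq \|\psi - \psi'\|$ holds.
\item There is a unitary representation $\al \mapsto U_\al$ of $\Aut \cM$ on $\cK$ such that $U_\al x U_\al^* = \al(x)$ and $U_\al \xi_\psi = \xi_{\psi \circ \al^{-1}}$. For $w \in \cU(\cM)$ we have $U_{\Ad w} = w J w J$.
\end{itemize}

\subsection{The Bass-Serre tree of an HNN extension}\label{sec.BS}

The Bass-Serre tree of $\Gamma = \HNN(H,\Sigma,\theta)$ has vertex set $\Gamma/H$ and edge set $\Gamma/\Sigma$, where $g\Sigma$ has source $gH$ and range $g t^{-1} H$ (see \cite{Se83}). Under the hypotheses of Theorem \ref{thm.HNN}, it satisfies both conditions of Theorem \ref{thm.trees}. Condition 2 holds for the edges $e_i = g_i \Sigma$.

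For condition 1, note that every vertex is the source of $[H:\Sigma] \geq 2$ edges and the range of $[H : \theta(\Sigma)] \geq 2$ edges. Let $W$ be the half-tree on the range side of an edge $e$. Choose two edges whose source is the range of $e$. Their range sides are disjoint translates $gW, hW \subset W$. Then the half-trees $g^k h W$, $k \geq 0$, are pairwise disjoint. The source side of $e$ is handled symmetrically.

\subsection{A positive definite kernel on a tree}

Let $\Gamma$ act on a countable tree $\cT$ with vertex set $V$ and distance $\rd$. Denote by $\lambda$ the permutation representation on $\ell^2(V)$. The kernel $\rho^{\rd(v,v')}$, $0 < \rho < 1$, is positive definite, a fact that goes back to \cite{Ha78}. We need the familiar proof by geodesic rays, with the end point of the rays as a parameter.

\begin{lemma}\label{lem.kernel}
There is a non-empty compact metrizable $\Gamma$-space $\Omega$ and, for every $0 < \rho < 1$, a family of Borel maps $\eta_v : \Omega \to \ell^2(V)$, $v \in V$, with non-negative coordinates, such that
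$$\eta_{gv}(gs) = \lambda_g \eta_v(s) \quad\text{and}\quad \langle \eta_v(s) , \eta_{v'}(s) \rangle = \rho^{\rd(v,v')} \quad\text{for all}\;\; g \in \Gamma, \; s \in \Omega, \; v,v' \in V \; .$$
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of orientations of $\cT$ in which every vertex has at most one outgoing edge. It is closed in the product space of all orientations, and it contains the orientation towards any given vertex. (This is the usual compactification of $\cT$, see \cite[Section 5.2]{BO08}.)

Given $s \in \Omega$, following the arrows from $v$ yields a finite or infinite path $v = v_0,v_1,\ldots$ Let $\eta_v(s)$ be the unit vector supported on this path whose value at $v_k$ is $\rho^k$ if the path stops at $v_k$, and $\rho^k \sqrt{1-\rho^2}$ otherwise. This definition is Borel and equivariant.

Since no vertex has two outgoing edges, all arrows on the geodesic $[v,v']$ point towards one vertex $m \in [v,v']$. So $\eta_v(s) - \rho^{\rd(v,m)} \eta_m(s)$ is supported on $[v,m)$, and similarly for $v'$. The sets $[v,m)$, $[v',m)$ and the support of $\eta_m(s)$ are disjoint. Hence the inner product equals $\rho^{\rd(v,m) + \rd(v',m)} = \rho^{\rd(v,v')}$.
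\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The length deformation and its square root in the bidual}\label{sec.deform}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\Gamma \actson \cT$ and $B \subset M$ as in Theorem \ref{thm.trees}. Put $A = \rL^\infty(X)$ and $\cN = \{u \in \cU(M) \mid u B u^* = B\}$. Let $M_0 = A \rtimes_r \Gamma \subset M$ be the C$^*$-algebra generated by $A$ and the canonical unitaries $u_g$, $g \in \Gamma$. Define
$$D_1 = A \ot_{\min} B \;\; , \quad D = M_0 \ot_{\min} B = D_1 \rtimes_r \Gamma \quad\text{and}\quad \cM = D^{**} \; ,$$
where $\Gamma$ acts trivially on $B$. We identify $M_0$ with $M_0 \ot 1$, but always write $1 \ot b$ for the elements of the second tensor factor. Let $(\cK,J,\cK^+)$ be the standard form of $\cM$.

For $u \in \cN$, the automorphism $\be_u = \id \ot \Ad u$ of $D$ extends to $\cM$. We abbreviate $U_{\be_u}$ to $U_u$. This unitary commutes with $M_0$.

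\subsection{The vector $\xi$}

Fix a vertex $o \in V$ and put $|g| = \rd(o,go)$. By Lemma \ref{lem.kernel}, the function $g \mapsto \rho^{|g|}$ is positive definite for $0 < \rho < 1$. So $\m_\rho(a u_g) = \rho^{|g|} a u_g$, $a \in A$, $g \in \Gamma$, defines a normal, unital, trace preserving, completely positive map on $M$. The associated $M$-$M$-bimodule has a unit vector $\zeta_\rho$ with $\langle x \zeta_\rho y , \zeta_\rho \rangle = \tau(\m_\rho(x) y)$. Since $\m_\rho \to \id$ pointwise in $\|\cdot\|_2$, we have
\begin{equation}\label{eq.zeta}
\lim_{\rho \to 1} \|x \zeta_\rho - \zeta_\rho y\| = \|x - y\|_2 \quad\text{for all}\;\; x,y \in M \; .
\end{equation}
Because $B$ is abelian, and in particular nuclear as a C$^*$-algebra, every $M$-$M$-bimodule carries a representation of $D$ given by $(x \ot b) \zeta = x \zeta b$. Thus $\zeta_\rho$ defines a state
$$\vphi_\rho : D \to \C : \vphi_\rho(x \ot b) = \tau(\m_\rho(x) b) \; ,$$
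which we view as a normal state on $\cM$. Likewise, the trivial bimodule gives the state $\vphi_1(x \ot b) = \tau(xb)$.

Choose an ultrafilter $\om$ on $(0,1)$ that converges to $1$. In the Hilbert space ultrapower $\cK^\om$, consider the unit vector
$$\xi = (\xi_{\vphi_\rho})_{0 < \rho < 1} \; .$$
We let $\cB(\cK)$ act diagonally on $\cK^\om$. From \eqref{eq.zeta} we get
\begin{equation}\label{eq.one}
\| x \xi - (1 \ot b) \xi\| = \|x - b\|_2 \quad\text{for all}\;\; x \in M_0 , \; b \in B \; .
\end{equation}
In particular, $\|x \xi\| = \|x\|_2$ for all $x \in M_0$.

Take $u \in \cN$ and $w \in \cU(M_0)$. The state $\vphi_\rho \circ \be_u \circ \Ad w$ is implemented by the vector $w^* \zeta_\rho u$, so its distance to $\vphi_\rho$ is at most $2 \|\zeta_\rho u - w \zeta_\rho\|$. The Powers-St{\o}rmer inequality and \eqref{eq.zeta} give
\begin{equation}\label{eq.two}
\| U_u \, JwJ \, w \, \xi - \xi \|^2 \leq 2 \|u - w\|_2 \quad\text{for all}\;\; u \in \cN , \; w \in \cU(M_0) \; .
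\end{equation}

The next lemma is the only place where we use that $\cN$ generates $M$.

\begin{lemma}\label{lem.vanish}
Let $r \in \cB(\cK^\om)$ be a projection that commutes with $J M_0 J$ and with all $U_u$, $u \in \cN$. If there is an infinite sequence $g_k \in \Gamma$ such that the projections $u_{g_k} r u_{g_k}^*$ are mutually orthogonal, then $r \xi = 0$.
\end{lemma}
\begin{proof}
The map $x \mapsto r x \xi$, $x \in M_0$, extends to a contraction $R : \rL^2(M) \to \cK^\om$. Take $x \in M_0$, $u \in \cN$ and $w \in \cU(M_0)$. The unitary $U_u JwJ$ commutes with $r$ and with $x$, so that $\|R(xw)\| = \|r x \, U_u JwJ \, w \xi\|$. By \eqref{eq.two},
$$\bigl| \, \|R(xw)\| - \|R(x)\| \, \bigr| \leq \|x\| \, (2\|u-w\|_2)^{1/2} \; .$$
By the Kaplansky density theorem we can let $w$ tend to $u$ in $\|\cdot\|_2$, and we get $\|R(xu)\| = \|R(x)\|$. So $R^* R$ commutes with the right action of $\cN$ on $\rL^2(M)$, and hence with the right action of $\cN'' = M$. Therefore
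$$\|u_g r u_g^* \xi\| = \|R(u_g^*)\| = \|R(1)\| = \|r \xi\| \quad\text{for all}\;\; g \in \Gamma \; .$$
Since $\sum_k \|u_{g_k} r u_{g_k}^* \xi\|^2 \leq 1$, it follows that $r\xi = 0$.
\end{proof}

\subsection{The support projections}

For a subgroup $G < \Gamma$, let $\cM_G \subset \cM$ be the weak closure of $D_1 \rtimes_r G$. The canonical conditional expectation of $D$ onto $D_1 \rtimes_r G$ extends to a normal conditional expectation $E_G : \cM \to \cM_G$, and $E_G \circ E_L = E_{G \cap L}$. The extension need not be faithful. Let $z_G \in \cM$ be its support projection, so that
\begin{equation}\label{eq.support}
E_G(x^* x) = 0 \quad\text{if and only if}\quad x z_G = 0 \; .
\end{equation}
The left ideal in \eqref{eq.support} is stable under right multiplication by $\cU(\cM_G)$. So $z_G$ commutes with $\cM_G$. Also, $\be_u$ commutes with $E_G$ and $\Ad u_g$ conjugates $E_G$ to $E_{gGg^{-1}}$. Hence
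\begin{equation}\label{eq.equivariant}
\be_u(z_G) = z_G \quad\text{and}\quad u_g z_G u_g^* = z_{gGg^{-1}} \quad\text{for all}\;\; u \in \cN, \; g \in \Gamma \; .
\end{equation}

\begin{lemma}\label{lem.supports}
For all subgroups $G,L < \Gamma$ we have $z_L z_G = z_{G \cap L}$. In particular, the projections $z_G$ commute and increase with $G$.
\end{lemma}
\begin{proof}
Since $E_{G \cap L}(1-z_G) = E_L(E_G(1-z_G)) = 0$, we have $z_{G \cap L} \leq z_G$. By symmetry, $z_{G \cap L} \leq z_L$. Put $q = z_L - z_{G \cap L}$. We must show that $q z_G = 0$.

Let $p \in \cM_L$ be the support projection of $E_L(q)$. We have $E_G(E_L(q)) = E_{G \cap L}(q) = 0$, so \eqref{eq.support} gives $p z_G = 0$. We also have $E_L((1-p)q(1-p)) = 0$, so \eqref{eq.support} gives $q (1-p) z_L = 0$. Since $z_L$ commutes with $p$ and $q \leq z_L$, this says that $q = qp$. Thus $q z_G = q p z_G = 0$.
\end{proof}

For every set of vertices $W \subset V$, define the projection
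$$y_W = \bigvee_{v \in W} z_{\Stab v} \;\in\; \cM \; .$$

\begin{lemma}\label{lem.induced}
We have $y_V \xi = \xi$.
\end{lemma}
\begin{proof}
Fix $0 < \rho < 1$. It suffices to prove that $\vphi_\rho(y_V) = 1$. Take $\Omega$ and $\eta_v$ from Lemma \ref{lem.kernel}. Extend $\vphi_1$ to a state on the C$^*$-algebra $(D_1 \ot C(\Omega)) \rtimes_r \Gamma \supset D$, and let this algebra act on the GNS Hilbert space $\cH$, with cyclic vector $\zeta$. By Fell's absorption principle,
$$\pi(c u_g) = c u_g \ot \lambda_g \qquad (c \in D_1 , \; g \in \Gamma)$$
defines a representation of $D$ on $\cH \ot \ell^2(V)$. Extend it to a normal representation of $\cM$. The functional given by a vector in $\cH \ot \delta_v$ is invariant under $E_{\Stab v}$, so it vanishes on $1 - z_{\Stab v}$. Hence $\pi(y_V) = 1$. It remains to show that $\vphi_\rho$ is a vector state of $\pi$.

By the spectral theorem, the bounded Borel functions on $\Omega$ act on $\cH$. This action is $\Gamma$-covariant and commutes with $D_1$. Put $f_v(s) = \langle \eta_o(s),\delta_v \rangle$. Since $\sum_v f_v^2 = 1$, we have a unit vector $\zeta' = \sum_v f_v \zeta \ot \delta_v$. The operator $u_g f_{g^{-1} v} u_g^*$ is given by the function $s \mapsto \langle \eta_{go}(s),\delta_v\rangle$. So Lemma \ref{lem.kernel} says that $\sum_v f_v \, u_g f_{g^{-1}v} u_g^* = \rho^{|g|} 1$. Therefore
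$$\langle \pi(c u_g) \zeta', \zeta' \rangle = \sum_{v \in V} \langle c u_g f_{g^{-1} v} \zeta , f_v \zeta \rangle = \rho^{|g|} \, \langle c u_g \zeta,\zeta \rangle = \vphi_\rho(c u_g)$$
for all $c \in D_1$ and $g \in \Gamma$.
\end{proof}

\subsection{The Fourier projections}

A direct summand of $\cM$ is the von Neumann crossed product $\cM_1 \rtimes \Gamma$, whose standard Hilbert space is $\rL^2(\cM_1) \ot \ell^2(\Gamma)$. The following lemma records what we need of this standard picture, with a direct proof.

\begin{lemma}\label{lem.fourier}
There are mutually orthogonal projections $P_g \in \cB(\cK)$, $g \in \Gamma$, such that the projections $P_S = \sum_{g \in S} P_g \in \cB(\cK)$, $S \subset \Gamma$, have the following properties.
\begin{enumerate}
\item $P_S$ commutes with $D_1$, with $J D_1 J$ and with all $U_u$, $u \in \cN$.
\item $u_h P_S u_h^* = P_{hS}$ and $(J u_h J) P_S (J u_h J)^* = P_{Sh^{-1}}$ for all $h \in \Gamma$.
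\item $z_F \leq P_\Gamma$ for every finite subgroup $F < \Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Psi = \{\psi \in \cM_*^+ \mid \psi = \psi \circ E_1\}$ and let $\cK_1$ be the closed linear span of $\{\xi_\psi \mid \psi \in \Psi\}$. It is invariant under $J$, and under $U_\al$ whenever $\al$ commutes with $E_1$. In particular it is invariant under all $U_u$ and all $u_h J u_h J$.

Since $\cM_1$ is abelian, every $\psi \in \Psi$ is invariant under $\Ad a$ for $a \in \cU(\cM_1)$. So $a \xi_\psi = J a^* J \xi_\psi$ for these $a$, and by linearity for all $a \in \cM_1$. For $a \in \cM_1^+$, it follows that $a \xi_\psi = a^{1/2} J a^{1/2} J \xi_\psi$ lies in $\cK^+$. Hence $a \xi_\psi = \xi_{\psi(a \,\cdot\, a)}$, and $\cK_1$ is invariant under $\cM_1$. Given $\psi,\psi' \in \Psi$ with sum $\chi$, the Radon-Nikodym theorem in $\cM_1$ now gives $a,a' \in \cM_1^+$ with $\xi_\psi = a \xi_\chi$ and $\xi_{\psi'} = a' \xi_\chi$. Then $\langle u_g \xi_\psi, \xi_{\psi'} \rangle = \chi(a' u_g a) = 0$ for all $g \neq 1$.

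So the subspaces $u_g \cK_1$ are mutually orthogonal. Let $P_g$ be the projection onto $u_g \cK_1$. Properties 1 and 2 follow from the invariance properties of $\cK_1$. They imply that $P_\Gamma$ commutes with $JDJ$, so that $P_\Gamma \in \cM$. Every $\psi \in \Psi$ vanishes on $q = 1-P_\Gamma$, whence $E_1(q) = 0$. By the Cauchy-Schwarz inequality, $E_1(q u_g^*) = 0$ for all $g$. If $F$ is a finite subgroup, we get $E_F(q) = \sum_{g \in F} E_1(q u_g^*) u_g = 0$, which is property 3.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm.trees}}\label{sec.proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the notation of Section \ref{sec.deform} and denote by $F$ the finite group $\bigcap_{i=1}^n \Stab e_i$.

\medskip\noindent
{\bf Claim 1.} We have $P_\Gamma \xi = \xi$.

\smallskip
For a half-tree $W$ with complement $W^c$, put $q_W = y_V - y_{W^c}$. This projection belongs to $\cM$, so it commutes with $JM_0J$. By \eqref{eq.equivariant}, it commutes with all $U_u$ and satisfies $u_g q_W u_g^* = q_{gW}$. If $W_1,W_2$ are disjoint half-trees, then $y_{W_1^c} \vee y_{W_2^c} = y_V$. These projections commute by Lemma \ref{lem.supports}, so $q_{W_1} q_{W_2} = 0$. By condition 1 and Lemma \ref{lem.vanish}, $q_W \xi = 0$. With Lemma \ref{lem.induced}, this gives $y_{W^c} \xi = \xi$ for every half-tree $W$.

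Let $W,W^c$ be the two sides of an edge $e$. An element of $\Gamma$ that fixes a vertex on each side also fixes $e$. So Lemma \ref{lem.supports} gives
$$y_W \, y_{W^c} = \bigvee_{v \in W, \; v' \in W^c} z_{\Stab v \, \cap \, \Stab v'} \leq z_{\Stab e} \; .$$
Hence $z_{\Stab e} \, \xi = \xi$ for every edge $e$. Since $z_{\Stab e_1} \cdots z_{\Stab e_n} = z_F \leq P_\Gamma$, the claim follows.

\medskip
By Claim 1, the formula $\nu(S) = \|P_S \xi\|^2$ defines a finitely additive probability measure on $\Gamma$.

\medskip\noindent
{\bf Claim 2.} There is a finite subset $S \subset \Gamma$ with $\nu(S) > 1/2$.

\smallskip
For a half-tree $W$ and a non-empty finite subtree $K$, put $S(K,W) = \{g \in \Gamma \mid g K \subset W\}$. The projections $P_{S(K,W)}$ decrease as $K$ increases. Let $r_W$ be their strong limit \emph{as operators on $\cK^\om$.} We have
$$S(K,W) h^{-1} = S(hK,W) \quad\text{and}\quad h \, S(K,W) = S(K,hW) \quad\text{for all}\;\; h \in \Gamma \; .$$
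By Lemma \ref{lem.fourier}, $r_W$ therefore commutes with all $J u_h J$ and with $JAJ$, hence with $J M_0 J$. It also commutes with all $U_u$ and satisfies $u_h r_W u_h^* = r_{hW}$. Disjoint half-trees give orthogonal projections. So condition 1 and Lemma \ref{lem.vanish} yield $r_W \xi = 0$, that is,
$$\lim_K \nu(S(K,W)) = 0 \; .$$
Apply this to the $2n$ sides of the edges $e_1,\ldots,e_n$. For $K$ large enough, the set
$$S = \{g \in \Gamma \mid gK \;\text{meets both sides of}\; e_i \;\text{for all}\; i = 1,\ldots,n \}$$
satisfies $\nu(S) > 1/2$. If $g \in S$, then $g^{-1} e_1,\ldots,g^{-1} e_n$ are edges of $K$, because $K$ is connected. There are finitely many such $n$-tuples of edges, and the $n$-tuple determines the coset $F g$. So $S$ is finite and the claim is proven.

\medskip
Take $S$ as in Claim 2, so that $\delta = \|P_S \xi\| - \|(1-P_S) \xi\|$ is strictly positive. For $x \in M_0$ and $g,h \in \Gamma$ we have
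$$P_g \, x \, P_h = P_g \, E_A(x u_{hg^{-1}}) \, u_{gh^{-1}} \; ,$$
as one checks on the elements $x = a u_k$ using Lemma \ref{lem.fourier}. So \eqref{eq.one} gives $\|P_g x P_h \xi\| \leq \|E_A(x u_{hg^{-1}})\|_2$. It follows that
$$\|P_S x \xi\| \leq \|(1-P_S)\xi\| + \sum_{g,h \in S} \|E_A(x u_{hg^{-1}})\|_2 \quad\text{for all}\;\; x \in M_0 \;\;\text{with}\;\; \|x\| \leq 1 \; .$$
Fix $b \in \cU(B)$. By the Kaplansky density theorem we can let $x$ tend to $b$ in $\|\cdot\|_2$. Then $x \xi \to (1 \ot b)\xi$ by \eqref{eq.one}. The unitary $1 \ot b \in D_1$ commutes with $P_S$, so the left hand side tends to $\|P_S \xi\|$. We conclude that
$$\sum_{g,h \in S} \|E_A(b u_{hg^{-1}})\|_2 \geq \delta \quad\text{for all}\;\; b \in \cU(B) \; .$$
Hence $B \prec_M A$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness of Cartan subalgebras}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

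Theorem \ref{thm.HNN} is the case $k = 1$, $p = 1$ of the following result. Taking for $B$ the image of $\rL^\infty(Y)$ under an isomorphism of a group measure space factor $\rL^\infty(Y) \rtimes \Lambda$ onto $pMp$, one obtains the amplified statement \cite[Theorem 4.1]{FV10}. We write $\D_k(\C) \subset \M_k(\C)$ for the diagonal matrices.

\begin{theorem}\label{thm.amplif}
Let $\Gamma$ be a group as in Theorem \ref{thm.HNN} or Theorem \ref{thm.trees}, and let $\Gamma \actson (X,\mu)$ be a free ergodic p.m.p.\ action. Put
$$M = \M_k(\C) \ot (\rL^\infty(X) \rtimes \Gamma) \quad\text{and}\quad A = \D_k(\C) \ot \rL^\infty(X) \; .$$
If $p \in M$ is a non-zero projection and $B \subset pMp$ is a Cartan subalgebra, there is a partial isometry $u \in M$ with $u^* u = p$, $uu^* \in A$ and $B = u^* A u$.
\end{theorem}
\begin{proof}
By Section \ref{sec.BS}, in both cases $\Gamma$ acts on a tree as in Theorem \ref{thm.trees}. So does $\Z/k\Z \times \Gamma$, with the first factor acting trivially. The inclusion $A \subset M$ is the group measure space inclusion of the free ergodic product action $\Z/k\Z \times \Gamma \actson \Z/k\Z \times X$.

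We extend $B$ to a Cartan subalgebra of $M$ in the usual way. Since $B$ is diffuse and $M$ is a II$_1$ factor, there are partial isometries $w_1 = p, w_2,\ldots,w_l \in M$ with $w_i^* w_i \in B$ and $\sum_i w_i w_i^* = 1$. Then $\widetilde{B} = \sum_i w_i B w_i^*$ is a Cartan subalgebra of $M$, with $p \in \widetilde{B}$ and $\widetilde{B} p = B$.

Theorem \ref{thm.trees} gives $\widetilde{B} \prec_M A$. By Section \ref{sec.intertwine}, $\widetilde{B} = w^* A w$ for some $w \in \cU(M)$. Put $u = wp$.
\end{proof}

\begin{remark}
Let $\Gamma = \Gamma_1 *_\Sigma \Gamma_2$ with $[\Gamma_1 : \Sigma] \geq 3$ and $[\Gamma_2 : \Sigma] \geq 2$. Moving two edges into a half-tree $W$ of the Bass-Serre tree, one finds two disjoint translates of $W$ inside $W$. So condition 1 of Theorem \ref{thm.trees} holds, as in Section \ref{sec.BS}. If finitely many conjugates of $\Sigma$ have a finite intersection, Theorem \ref{thm.amplif} applies. This recovers the uniqueness of the Cartan subalgebra for free groups \cite{PV11} and for amalgamated free products \cite{Io12}.

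The groups in \cite[Theorem 1.2]{FV10} are covered as well. They are non-amenable and, by the Bass-Serre argument in \cite[Section 5]{FV10}, they split as an HNN extension or a non-trivial amalgamated free product over an amenable subgroup $\Sigma$ with the same intersection property. Our index conditions then hold automatically, since $\Gamma$ would otherwise be amenable.
\end{remark}

\end{document}
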